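\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rstar}{R_*}
\newcommand{\lammin}{\lambda_{\min}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\uphi}{\underline\phi}
\title{Optimal Channels for Binary Counting under Shuffle Privacy:\\
Attainment and the Cost of a Finite Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Rstar$ be the limiting minimax risk of counting ones in the
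single-message shuffle model at fixed $(\eps,\delta)$. Shvets wrote
$\Rstar$ as an infimum over channels with finitely many rare marks and
placed it between $(\Lambda+\lammin)/2$ and $\lammin$, where
$\Lambda\le\lammin$ are the boundary and global calibrations of randomized
response. The existence of an optimizer and the number of marks it needs
were left open. We settle both questions for all parameters. An optimizer
exists once the marks are described by a measure. Whenever
$\Lambda<\lammin$, every optimizer has infinitely many marks: each
additional output symbol strictly lowers the risk. The best $q$-symbol
channel has excess risk at most $\pi^2(\Rstar-\Lambda)/(q-1)^2$, and the
exponent cannot be improved. We also replace the midpoint bound by an
explicit integral, which equals $\Rstar$ up to $O((\lammin-\Lambda)^2)$
for $\delta$ bounded below, and up to $O(1/\log(1/\delta))$ as
$\delta\downarrow0$ at fixed $\eps>0$. For $\eps=0$ and $\delta$ near one
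we solve the problem exactly. The optimizer is unique, its marks have a
density, and it equalizes the privacy profile over all compositions.
\end{abstract}

\section{Introduction}

Suppose that $n$ users each randomize one private bit, and that an analyst
who sees only the shuffled messages must estimate the number of ones. At
fixed privacy parameters the best mean squared error stays bounded as
$n\to\infty$. Shvets~\cite{Shv} determined when binary randomized response
(RR) attains it. In the remaining cases RR can be beaten by adding
\emph{marks}, which are output symbols of probability $O(1/n)$ under both
inputs.

That work leaves open whether an optimal design exists, how many marks it
needs, and what its risk is. We answer the first two questions completely.
For the third we give an explicit formula with error bounds, and an exact
solution on part of the parameter range.

\subsection{Model and operational objective}

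All users independently apply the same finite-output channel
$W=(W_0,W_1)$, which may depend on $n$. The histogram of the messages has
law $T_{n,k}$ when $k$ inputs equal one. The \emph{directed profile} of a
pair $(P,Q)$ is $\sup_E\{P(E)-e^\eps Q(E)\}$, and the \emph{two-sided
profile} is the larger of its values for the two orders. Put
\[
 \Delta_n=\max_{0\le k<n}\{\text{two-sided profile of }(T_{n,k},T_{n,k+1})\},
 \qquad
 R_n=\inf_{\widehat k}\max_{0\le k\le n}\E_{T_{n,k}}(\widehat k-k)^2 .
\]
Fix $\eps\ge0$ and $0<\delta<1$. A channel sequence is \emph{admissible}
if $\Delta_n\le\delta$ for all large $n$. We write $\Rstar$ for the infimum
of $\liminf_nR_n$ over admissible sequences, and $R^{(q)}$ for the same
infimum over channels with at most $q\ge2$ output symbols.

\subsection{Main results}

Let $\Phi_{\lambda,t}$ be the two-sided profile of $(D,D+1)$, where
$D=\Poi(\lambda(1-t))-\Poi(\lambda t)$ with independent terms. Let
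$\lambda(t)$ solve $\Phi_{\lambda(t),t}=\delta$, and set
\[
 \Lambda=\lambda(0),\qquad \lammin=\max_{0\le t\le1}\lambda(t),\qquad
 G=\lammin-\Lambda .
\]
Denote by $t_*\le1/2$ the smallest maximizer of $\lambda(t)$. The main
theorem of~\cite{Shv} gives $R^{(2)}=\lammin$ and, when $G>0$,
\[
 (\Lambda+\lammin)/2<\Rstar<\lammin,\qquad R^{(4)}<\lammin .
\]
When $G=0$ it gives $\Rstar=\lammin$.

We encode a design by a concave function $\phi$ on $[0,1]$, called its
\emph{curve}. Asymptotically, $\phi(t)/n$ is the Bayes error of guessing an
input from its own message under the prior $t$. The marks are described by
the measure $-\phi''$. Section~\ref{sec:tools} defines the risk $\cR(\phi)$
and the feasibility of a curve. Our explicit formula is
\begin{equation}\label{eq:L}
 L=\int_0^1\uphi(s)\,ds,\qquad
 \uphi(s)=\inf\Bigl\{(1-s)a+sb:\ a,b>0,\
 \frac{1-t}a+\frac tb\le\frac1{\lambda(t)}\ \text{for all }t\Bigr\}.
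\end{equation}
It involves only the RR calibration $\lambda(\cdot)$.

\begin{theorem}[Optimal designs and the cost of a finite alphabet]
\label{thm:main}
Let $\eps\ge0$ and $0<\delta<1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some feasible curve $\phi$ has $\cR(\phi)=\Rstar$. It can be chosen
with finitely many marks if and only if $G=0$.
\item If $G>0$, then
\[
 \lammin=R^{(2)}>R^{(3)}>R^{(4)}>\cdots,\qquad
 0<R^{(q)}-\Rstar\le\frac{\pi^2(\Rstar-\Lambda)}{(q-1)^2}.
\]
\item If $G>0$, then
\[
 \Rstar\ge L>t_*\Lambda+(1-t_*)\lammin\ge\frac{\Lambda+\lammin}2 .
\]
For each $\delta_0>0$ there is $C$ such that $\Rstar\le L+CG^2$ for all
$\eps\ge0$ and $\delta\ge\delta_0$.
\end{enumerate}
\end{theorem}

So either two symbols are already optimal, or no bounded alphabet is. The
next theorem identifies the optimizer on part of the region $G>0$. It also
shows that the exponent in (b) is sharp.

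\begin{theorem}[Exact solution for large targets]\label{thm:exact}
There is $\delta_1<1$ such that the following holds for $\eps=0$ and
$\delta_1\le\delta<1$, where $\Lambda=\log(1/\delta)$. The optimal curve
$\phi_*$ is unique. It is the limit of the contraction~\eqref{eq:T}, its
profile equals $\delta$ at every composition, and its marks have density
$2\Lambda^2+O(\Lambda^3)$ on $(0,1)$. Moreover,
\[
 \Rstar=\int_0^1\phi_*=\Lambda+\frac{\Lambda^2}6+\frac{\Lambda^3}{10}+O(\Lambda^4),
 \qquad
 \frac{\Lambda^2}{108(q-1)^2}\le R^{(q)}-\Rstar\le\frac{5\Lambda^2}{2(q-1)^2}
\]
for every $q\ge2$.
\end{theorem}

At the other end of the range, Corollary~\ref{cor:small} shows that both
$L$ and $\lammin$ are within $O_\eps(1/\log(1/\delta))$ of $\Rstar$ for
fixed $\eps>0$. The corresponding error in~\cite{Shv} is $O_\eps(1)$.

The proofs start from a first-variation formula for the privacy profile at
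an arbitrary curve. For strictness in (b), we split one mark into two.
This helps the adversary only on observations whose likelihood ratio is
close to $e^\eps$. At a worst composition such observations must be rare,
since otherwise a nearby composition would be worse.

\subsection{Related work}

Shuffled randomized response and amplification by shuffling are studied
in~\cite{CSU19,EFM19,BBGN19}. Bayesian lower bounds for single-message
protocols appear in~\cite{BBGN19,GKMP20}. The closest work is~\cite{Shv},
and we build on three of its ideas. It computes the effect of one mark on
RR at a worst composition, which Lemma~\ref{lem:variation} extends to every
design and composition. It obtains converses by coarsening to a binary
channel, which Theorem~\ref{thm:envelope} does at all thresholds at once.
It also uses compactness of mark measures, as does
Theorem~\ref{thm:attain}.

Other privacy constraints can have finite optimizers. This happens under
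pure local privacy~\cite{KOV16}, and for low-budget equivariant shuffle
design under a $\chi^2$ constraint~\cite{ShvGrow}. Takagi and
Liew~\cite{TL26} optimize shuffled mean estimation in a high-privacy
Gaussian regime.

Comparing binary experiments through Bayes error curves goes back to
Blackwell~\cite{Bla53}. Formula~\eqref{eq:B} is an instance of the integral
representation of proper losses; see~\cite{RW11}. We also use the standard
derivative of a Poisson expectation in its intensity~\cite{Las14} and
Efron's monotonicity principle~\cite{Efr65}. The power $q^{-2}$ is familiar
from the quantization of binary-input channels for mutual
information~\cite{KT17}.

\paragraph{Organization.}
Section~\ref{sec:tools} sets up curves and states the results we take
from~\cite{Shv}. Sections~\ref{sec:attain} and~\ref{sec:strict} prove
parts (a) and (b) of Theorem~\ref{thm:main}, and Section~\ref{sec:envelope}
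proves part (c). Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{Error curves and elementary tools}\label{sec:tools}

Throughout, $h=e^\eps$. For a composition $\theta\in[0,1]$ and $0<s<1$ we
write
\[
 x=1-\theta,\qquad y=\theta,\qquad m_s=xs+y(1-s),\qquad r_s=y(1-s)/m_s .
\]

\subsection{Curves, risk, and the marked experiment}

A \emph{curve} is a continuous concave function $\phi:[0,1]\to[0,\infty)$.
With $a=\phi(0)$, $b=\phi(1)$ and $\mu=-\phi''$ on $(0,1)$,
\begin{equation}\label{eq:green}
 \phi(t)=(1-t)a+tb+\int\min\{(1-t)s,\ t(1-s)\}\,\mu(ds).
\end{equation}
A \emph{polygon} is a curve with $\mu$ finitely supported. It represents
the channel with $W_0(1)=a/n$, $W_1(0)=b/n$, and one mark for each kink.
A kink of mass $w$ at $s$ gives a mark with probabilities $u/n$ and $v/n$
under inputs $0$ and $1$, where $(u,v)=(ws,w(1-s))$. The rest of row $W_i$
lies on its \emph{dominant} symbol $i$. These are the finite configurations
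of~\cite{Shv}, after merging marks with equal ratio $u/v$. Such merging
changes neither risk nor privacy. The constant curve $\lambda$ is RR with
intensity $\lambda$.

The risk is $\cR(\phi)=\max_\theta B_\phi(\theta)$, where $B_\phi(0)=a$,
$B_\phi(1)=b$, and for $0<\theta<1$
\begin{equation}\label{eq:B}
 B_\phi(\theta)=xa+yb+\int\frac{xy\,s(1-s)}{m_s}\,\mu(ds)
 =\int_0^1\phi(t)\kappa_\theta(t)\,dt,\qquad
 \kappa_\theta(t)=\frac{2x^2y^2}{m_t^3}.
\end{equation}
The second equality follows by integrating by parts twice. The kernel
$\kappa_\theta$ is a probability density with mean $\theta$, and
$\kappa_{1/2}\equiv1$. The function $B_\phi$ is continuous and concave.
Hence $\cR(\phi)\ge\int\phi$, with equality when $\phi$ equals its
reflection $\check\phi(t)=\phi(1-t)$.

Suppose that $\mu$ is finite. Let $M=\{s_1,\dots,s_N\}$ be a Poisson
process with intensity $m_s\,\mu(ds)$. Given $M$, take independent
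$A_0\sim\Poi(xa)$, $A_1\sim\Poi(yb)$ and
$V_i\sim\operatorname{Bern}(r_{s_i})$, and put $Z=A_0-A_1-\sum_iV_i$. The
limiting neighboring pair consists of the laws $P_\theta$ of $(Z,M)$ and
$Q_\theta$ of $(Z+1,M)$. Set
\[
 p_j=\Prob(Z=j\mid M),\qquad g_j=p_j-hp_{j-1},\qquad F_j=\sum_{i\le j}g_i .
\]
The sequence $p$ is log-concave and has all exponential moments. So there
is a last index $k$ with $g_k>0$, and $g_j\ge0$ for all $j\le k$. The
directed profile of $(P_\theta,Q_\theta)$ is therefore
\[
 \Psi_\theta(\phi)=\E\max_jF_j=\E F_k .
\]
It is continuous in $\theta$. Exchanging the two inputs shows that the
opposite direction is $\Psi_{1-\theta}(\check\phi)$. We call $\phi$
\emph{feasible} if $\Psi_\theta(\phi)\le\delta$ and
$\Psi_\theta(\check\phi)\le\delta$ for all $\theta$. The endpoint
compositions force $a,b\ge\Lambda$, so a feasible curve satisfies
$\phi\ge\Lambda>0$. A constant is feasible exactly when it is at least
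$\lammin$.

\begin{proposition}[Results from \cite{Shv}]\label{prop:known}
The numbers in parentheses refer to that paper.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(Lemma 5.1.)} Every channel satisfies
$n\sum_z\min\{W_0(z),W_1(z)\}\le4R_n$ and, for $0<\theta<1$,
\[
 R_n\ge nxy\sum_z\frac{W_0(z)W_1(z)}{xW_0(z)+yW_1(z)} .
\]
\item \textup{(Theorem 4.1, Proposition C.1.)} If the alphabet is fixed and
$n$ times each non-dominant probability converges to the corresponding rate
of a polygon $\phi$, then
$\Delta_n\to\max_\theta\max\{\Psi_\theta(\phi),\Psi_\theta(\check\phi)\}$.
\item \textup{(Theorem 9.1 and its proof.)} $\Rstar$ is the infimum of
$\cR$ over feasible polygons. A feasible polygon $\phi$ with $J$ kinks
gives $R^{(J+2)}\le\cR(\phi)$.
\item \textup{(Lemma 3.2, Theorem 6.1 and its proof.)}
$\Phi_{\lambda,t}=\Phi_{\lambda,1-t}$ is continuous, and decreases strictly
from $1$ to $0$ as $\lambda$ runs over $[0,\infty)$.
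\item \textup{(Corollary D.2.)} If $G>0$, then $h<1+\log(1/\delta)$.
\item \textup{(Theorem B.3, Corollaries B.4 and B.5.)} For fixed $\eps>0$
there are $I,c,c',C>0$ such that, for large $\lambda$ and all $t\le1/2$,
\[
 \max_{t'}\Phi_{\lambda,t'}\ge c\lambda^{-3/2}e^{-\lambda I},\qquad
 \Phi_{\lambda,t}\le C\lambda^{-3/2}e^{-\lambda(I+c't)} .
\]
As $\delta\downarrow0$, $\lammin\asymp\log(1/\delta)$ and $G=O_\eps(1)$.
\end{enumerate}
\end{proposition}

\subsection{The first variation}

Given $M$, define
\[
 X=xg_k,\qquad Y=-yg_{k+1},\qquad S=\frac{Y}{X+Y},
\]
with $S=0$ if $X+Y=0$. Then $X,Y\ge0$ and $X+Y\le h$. We say that there is
a \emph{tie} if $g_{k+1}=0$.

\begin{lemma}[First variation of the profile]\label{lem:variation}
Let $\phi_0,\phi_1$ have finite mark measures. Put $\psi=\phi_1-\phi_0$,
and let $\E_t$ refer to the curve $\phi_0+t\psi$ at composition $\theta$.
Then
\begin{equation}\label{eq:variation}
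 \Psi_\theta(\phi_1)-\Psi_\theta(\phi_0)
 =-\int_0^1\E_t\bigl[(X+Y)\,\psi(S)\bigr]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the Poisson masses gives
\begin{equation}\label{eq:dF}
 \partial_aF_j=-xg_j,\qquad \partial_bF_j=yg_{j+1}.
\end{equation}
For fixed $M$, the function $t\mapsto\max_jF_j$ is Lipschitz, and almost
everywhere its derivative is that of a maximizing $F_j$. This derivative is
$-X\psi(0)-Y\psi(1)$.

Adding a mark at $s$ replaces $F_j$ by $(1-r_s)F_j+r_sF_{j+1}$. Since $F$
is unimodal, the new maximum is at $k-1$ or $k$. Hence
\begin{equation}\label{eq:addone}
 m_s\cdot(\text{change in }\max_jF_j)=-\min\{sX,(1-s)Y\}.
\end{equation}
Expand the expectation over $M$ as a series in $N$ and differentiate term
by term. The change of intensity contributes the expectation
of~\eqref{eq:addone}, integrated against $\mu_1-\mu_0$. By~\eqref{eq:green},
\[
 X\psi(0)+Y\psi(1)+\int\min\{sX,(1-s)Y\}\,(\mu_1-\mu_0)(ds)=(X+Y)\psi(S).
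 \qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{eq:monotone}
 \Psi_\theta(\phi_1)\le\Psi_\theta(\phi_0)+h\max(\phi_0-\phi_1)_+ .
\end{equation}
Thus $\Psi_\theta$ extends to all curves by continuity in the uniform norm.
We define feasibility of a general curve through this extension.
Inequality~\eqref{eq:monotone} persists, so every majorant of a feasible
curve is feasible.

\subsection{Sensitivity of the likelihood ratio}

\begin{lemma}[Influences]\label{lem:influence}
Let $a,b>0$ and $0<\theta<1$. Fix $M=\{s_1,\dots,s_N\}$ and put
$\cL_j=\log(p_j/p_{j-1})$. With
$\nabla\xi=\E[\xi\mid Z=j,M]-\E[\xi\mid Z=j-1,M]$, the numbers
$\alpha=\nabla A_0$, $\beta=-\nabla A_1$ and $\gamma_i=-\nabla V_i$ are
nonnegative and sum to one. They satisfy
\[
 -\partial_\theta\cL_j=\frac\alpha x+\frac\beta y+\frac{\sum_i\gamma_i}{xy}\ge1,
 \qquad
 \partial_{s_i}\cL_j=\frac{\gamma_i}{s_i(1-s_i)},
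 \qquad
 \gamma_i\le\frac1N\max_{l,l'}\frac{s_l(1-s_{l'})}{s_{l'}(1-s_l)} .
\]
\end{lemma}

\begin{proof}
All probabilities are conditional on $M$. Write $Z=\xi+\xi'$, where $\xi$
is a sum of some of the signed summands of $Z$. The remainder $\xi'$ is
independent of $\xi$ and log-concave. So
$\Prob(\xi'=j-i)/\Prob(\xi'=j-1-i)$ is nondecreasing in $i$, and $\xi$
given $Z=j$ is stochastically increasing in $j$. This gives nonnegativity.
The sum is $\nabla Z=1$.

Up to factors that do not depend on $(A_0,A_1,V)$, the joint mass of these
variables is
\[
 \frac{(xa)^{A_0}(yb)^{A_1}}{A_0!\,A_1!}
 \prod_i(xs_i)^{1-V_i}\bigl(y(1-s_i)\bigr)^{V_i}.
\]
A derivative of $\cL_j$ is $\nabla$ applied to the corresponding
logarithmic derivative of this mass. This gives the two identities.

For $i\ne l$ put $T=V_i+V_l$ and $\varpi=\Prob(V_i=1\mid T=1)$, so that
$\varpi/(1-\varpi)=s_l(1-s_i)/(s_i(1-s_l))$. The numbers
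$D_1=-\nabla\mathbf1\{T\ge1\}$ and $D_2=-\nabla\mathbf1\{T=2\}$ are
nonnegative, and
\[
 \gamma_i=\varpi D_1+(1-\varpi)D_2,\qquad
 \gamma_l=(1-\varpi)D_1+\varpi D_2 .
\]
Thus $\gamma_i$ is at most $\gamma_l$ times the maximum in the statement.
Sum over $l$.
\end{proof}

\section{Attainment and quantization}\label{sec:attain}

\begin{theorem}[Existence of optimal curves]\label{thm:attain}
$\Rstar$ is the minimum of $\cR$ over feasible curves. For $q\ge2$,
$R^{(q)}$ is its minimum over feasible polygons with at most $q-2$ kinks.
\end{theorem}

\begin{proof}
We first identify the two infima, and then show that they are attained.

\paragraph{The values.}
Every curve is a uniform limit of polygonal majorants. So
Proposition~\ref{prop:known}(iii) shows that $\Rstar$ is the infimum over
feasible curves, and that $R^{(q)}$ is at most the stated infimum.

Conversely, take an admissible sequence with $q$ symbols. Pass to a
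subsequence on which $R_n$ tends to its lower limit $\rho$, which we may
assume finite, and $(nW_0(z),nW_1(z))\to(u_z,v_z)\in[0,\infty]^2$ for each
$z$. By Proposition~\ref{prop:known}(i), $\min(u_z,v_z)<\infty$. Merge the
symbols with $v_z=\infty$ or $u_z=0$ into a dominant symbol $1$. Merge the
remaining symbols with $u_z=\infty$ or $v_z=0$ into a dominant symbol $0$.
Both classes are nonempty, so the limiting rates define a polygon $\phi$
with at most $q-2$ kinks. It is feasible by postprocessing and
Proposition~\ref{prop:known}(ii). The Bayes bound for the original channels
converges to $B_\phi(\theta)$ for each $0<\theta<1$. Hence
$\rho\ge\cR(\phi)$.

\paragraph{Compactness.}
Let $\phi_n$ be a minimizing sequence. It is bounded, because
$\max\phi_n\le2\int\phi_n\le2\cR(\phi_n)$. A subsequence converges locally
uniformly on $(0,1)$. Let $\phi$ be the continuous extension of the limit
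to $[0,1]$. Concavity gives $\phi_n(t)\le\phi_n(\eta)+O(\eta)$ for
$t\le\eta\le1/4$, and likewise near $1$. Therefore
$\max(\phi_n-\phi)_+\to0$, and $\phi$ is feasible by~\eqref{eq:monotone}.
By~\eqref{eq:B}, $B_{\phi_n}(\theta)\to B_\phi(\theta)$ for $0<\theta<1$,
so $\cR(\phi)\le\liminf\cR(\phi_n)$. A bound on the number of kinks passes
to the limit.
\end{proof}

\begin{lemma}[The risk peaks in the interior]\label{lem:interior}
If a feasible polygon has $\cR(\phi)<\lammin$, then it has a kink, and
every maximizer of $B_\phi$ lies in $(0,1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:green} and~\eqref{eq:B}, $B_\phi'(0)=\phi'(0)$. If $0$
maximizes $B_\phi$, then $\phi\le\phi(0)=\cR(\phi)$. The constant
$\cR(\phi)$ is then feasible, contrary to $\cR(\phi)<\lammin$. The endpoint
$1$ is symmetric. Without a kink, $B_\phi$ is affine and is maximized at an
endpoint.
\end{proof}

\begin{theorem}[Quadratic quantization bound]\label{thm:quantize}
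For all $q\ge2$, $R^{(q)}-\Rstar\le\pi^2(\Rstar-\Lambda)/(q-1)^2$.
\end{theorem}

\begin{proof}
We may assume $\Rstar<\lammin$. Take a feasible polygon with risk
$\rho<\lammin$ and mark rates $(u_j,v_j)$. For arbitrary scores $f_j$ put
\[
 U_0=a+\sum_ju_jf_j^2,\qquad U_1=b+\sum_jv_j(1-f_j)^2 .
\]
Minimizing over each score gives $B_\phi(\theta)\le xU_0+yU_1$, with
equality when $f_j=yv_j/(xu_j+yv_j)$. In particular
$\cR(\phi)\le\max(U_0,U_1)$.

Use these scores at a maximizer $\theta$ of $B_\phi$. It is interior by
Lemma~\ref{lem:interior}, and after reflection we may assume $y\le x$. The
affine bound is tangent to $B_\phi$ there, so $U_0=U_1=\rho$. Since
$xu_jf_j=yv_j(1-f_j)$,
\begin{equation}\label{eq:firstmoment}
 \sum_ju_jf_j=(\rho-a)+\frac yx(\rho-b)\le2(\rho-\Lambda).
\end{equation}

Put $\varphi=\pi/(2(q-1))$ and consider the grid $\sin^2(i\varphi)$,
$0\le i\le q-1$. Let $z=1-f_j$ lie between consecutive grid points
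$z_-<z_+$. Relabel mark $j$ at random as $\zeta\in\{z_-,z_+\}$, with
$\E\zeta^2=z^2$, and give label $\zeta$ the score $1-\zeta$. Merge the
labels $\zeta=0$ and $\zeta=1$ into the dominant symbols $1$ and $0$,
respectively. The new polygon has at most $q-2$ kinks. It majorizes $\phi$
by~\eqref{eq:green}, so it is feasible.

The value of $U_1$ is unchanged, and $U_0$ increases by
$2\sum_ju_j(z-\E\zeta)$. The law of cosines gives
\[
 z(1-z)\sin^2\varphi-(z-z_-)(z_+-z)
 =\bigl(z\cos\varphi-\sqrt{z_-z_+}\bigr)^2\ge0 .
\]
Since $z\le z_-+z_+$, it follows that
\[
 z-\E\zeta=\frac{(z-z_-)(z_+-z)}{z_-+z_+}\le f_j\sin^2\varphi .
\]
By~\eqref{eq:firstmoment}, $R^{(q)}\le\rho+4\varphi^2(\rho-\Lambda)$. Let
$\rho\downarrow\Rstar$.
\end{proof}

\section{Every additional symbol lowers the risk}\label{sec:strict}

In this section $\phi$ is a feasible polygon, and
$\cC=\{\theta:\Psi_\theta(\phi)=\delta\}$ is its \emph{contact set}.
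Constants may depend on $\phi$ and $h$. For $0<\theta<1$, let $\cL$ denote
the log-likelihood ratio $\log(dP_\theta/dQ_\theta)$. At the observation
$(j,M)$ it equals $\cL_j$.

\subsection{Near-ties at a worst composition}

\begin{lemma}[Near-ties are rare]\label{lem:ties}
There is $C$ such that, for $\tau>0$ and $\theta\in\cC\cap[2\tau,1-2\tau]$,
\begin{equation}\label{eq:anticonc}
 P_\theta(|\cL-\eps|\le\tau/2)\le C\tau .
\end{equation}
At every $\theta\in\cC$, including the endpoints, no $M$ produces a tie.
\end{lemma}

\begin{proof}
For an event $E$ put $H_E(\theta)=P_\theta(E)-hQ_\theta(E)$. Then
$H_E\le\delta$ on $[0,1]$. The observation is a function of finitely many
independent Poisson counts whose means are affine in $\theta$. Hence the
first two derivatives of $P_\theta(E)$ and $H_E(\theta)$ are bounded,
uniformly in $E$.

Using $\cL$ at the given $\theta$, define the fixed events
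\[
 E=\{\cL>\eps\},\qquad E_+=\{\eps<\cL\le\eps+\tau/2\},\qquad
 E_-=\{\eps-\tau/2\le\cL\le\eps\}.
\]
The function $H_E$ attains its maximum $\delta$ at $\theta$, so
$H_E(\theta\pm\tau)\ge\delta-C\tau^2$. Since $H_{E\setminus E_+}\le\delta$
and $H_{E\cup E_-}\le\delta$, we get
\[
 -H_{E_+}(\theta+\tau)\le C\tau^2,\qquad H_{E_-}(\theta-\tau)\le C\tau^2 .
\]
By Lemma~\ref{lem:influence}, the log-likelihood ratio at composition
$\theta+\tau$ is at most $\eps-\tau/2$ on $E_+$. At composition
$\theta-\tau$ it is at least $\eps+\tau/2$ on $E_-$. The two left sides are
therefore at least $(1-e^{-\tau/2})P_{\theta\pm\tau}(E_\pm)$. Returning to
composition $\theta$ changes each probability by $O(\tau)$. This
proves~\eqref{eq:anticonc}. Letting $\tau\downarrow0$ excludes ties at
interior contact points.

At an endpoint in $\cC$, replace $\phi$ by its tangent line there. This
line is feasible and has the same profile at that endpoint. If its endpoint
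values are $a',b'>0$, then~\eqref{eq:dF} gives
\begin{equation}\label{eq:dtheta}
 \partial_\theta F_j=a'g_j+b'g_{j+1}.
\end{equation}
A tie at $\theta=0$ gives $F_k=\delta$ and $\partial_\theta F_k>0$. For a
tie at $\theta=1$, let $j$ be the largest maximizer of $F_j$. Then
$g_j=0>g_{j+1}$, so $F_j=\delta$ and $\partial_\theta F_j<0$. Both cases
contradict feasibility.
\end{proof}

Consequently, for each $M$, the pair $(X,Y)$ depends continuously on
$(\theta,a,b,s_1,\dots,s_N)$ near a contact point, and $X+Y>0$ there.

\begin{lemma}[A kink is rarely decisive]\label{lem:kink}
If $s_0$ is a kink of $\phi$, then as $\eta\downarrow0$,
\[
 \sup_{\theta\in\cC}\E\bigl[(X+Y)\mathbf1\{|S-s_0|\le\eta\}\bigr]=o(\eta).
\]
\end{lemma}

\begin{proof}
Take $\eta$ so small that $s_0\pm\eta$ stay in a fixed compact subset of
$(0,1)$. First let $0<\theta<1$, and let $M$ have $N$ marks and satisfy
$|S-s_0|\le\eta$. Put
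\[
 f(s)=xs\,p_k+y(1-s)p_{k+1},\qquad \tilde f(s)=xs\,p_{k-1}+y(1-s)p_k .
\]
Then $\log(f/\tilde f)(s)$ is the value of $\cL_k$ after one mark is added
at $s$. By Lemma~\ref{lem:influence}, its derivative is at most $C/(N+1)$
in absolute value on $[s_0-\eta,s_0+\eta]$. Also
$f(s)-h\tilde f(s)=sX-(1-s)Y$, which vanishes at $S$. Therefore
\[
 X+Y=f(S)\,\bigl(\log(f/\tilde f)\bigr)'(S)\le\frac{Cf(s_0)}{N+1}.
\]
Let $\omega(M)$ be the observation with scalar coordinate $k$ and with
marks $M$ together with one more copy of $s_0$. Its probability is at least
$\Prob(M)\,\mu(\{s_0\})f(s_0)/(N+1)$. We obtain
\begin{equation}\label{eq:transfer}
 \Prob(M)(X+Y)\le CP_\theta(\omega(M)),\qquad
 |\cL(\omega(M))-\eps|\le\frac{C_1|S-s_0|}{N+1}.
\end{equation}
The map $M\mapsto\omega(M)$ is injective.

We have $S\ne s_0$ for every $M$ and every $\theta\in\cC$. In the interior
this follows from~\eqref{eq:transfer} and~\eqref{eq:anticonc}, and at an
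endpoint $S\in\{0,1\}$. Fix an integer $N_0$. There are finitely many $M$
with $N<N_0$, and for each of them $S$ is continuous on the compact set
$\cC$. So for small $\eta$ only $M$ with $N\ge N_0$ contribute to the
expectation.

Put $\tau=2C_1\eta/N_0$. If $\theta\in[2\tau,1-2\tau]$, then
\eqref{eq:transfer} and~\eqref{eq:anticonc} bound the expectation by
$C\tau$. Otherwise, on the event $|S-s_0|\le\eta$ we have
$X+Y\le C\min(X,Y)\le Ch\min(x,y)\le2Ch\tau$. The supremum is thus
$O(\eta/N_0)$, with a constant independent of $N_0$. As $N_0$ is arbitrary,
the lemma follows.
\end{proof}

\subsection{Improving perturbations}

\begin{lemma}[A feasibility criterion]\label{lem:descent}
Let $\chi$ be continuous on $[0,1]$, with $\E[(X+Y)\chi(S)]>0$ at every
$\theta\in\cC$. Let $\phi_n\to\phi$ uniformly, where the $\phi_n$ are
polygons with kinks in a fixed compact subset of $(0,1)$. If
$\phi_n-\phi\ge c_n\chi$ with $c_n>0$, then
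$\max_\theta\Psi_\theta(\phi_n)\le\delta$ for large $n$.
\end{lemma}

\begin{proof}
Otherwise $\Psi_{\theta_n}(\phi_n)>\delta\ge\Psi_{\theta_n}(\phi)$ along a
subsequence with $\theta_n\to\theta$. By~\eqref{eq:monotone},
$\theta\in\cC$. By~\eqref{eq:variation}, some curve on the segment from
$\phi$ to $\phi_n$ has $\E[(X+Y)\chi(S)]<0$ at $\theta_n$. The mark
measures of these curves converge weakly to $\mu$, so their mark processes
converge in law. There are no ties in the limit. Hence these expectations
converge to the positive value at $\theta$, a contradiction.
\end{proof}

\begin{theorem}[Strict alphabet hierarchy]\label{thm:strict}
If $G>0$, then $R^{(3)}<\lammin$, and $R^{(q+1)}<R^{(q)}$ for every
$q\ge3$.
\end{theorem}

\begin{proof}
We use one perturbation of RR and one perturbation of a polygon with a
kink.

\paragraph{Three symbols beat two.}
Take $\phi\equiv\lammin$. Here $t_*>0$ and $\cC\subset[t_*,1-t_*]$. At a
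contact point $F_k$ is stationary in $\theta$, so~\eqref{eq:dtheta} gives
$g_k=-g_{k+1}$. Thus $S=\theta$. For $\zeta>0$ put
\[
 \chi(t)=\min\{t-t_*/2,\,0\}+\zeta(1-t_*/2-t).
\]
Both $\chi$ and $\check\chi$ are positive on $[t_*,1-t_*]$. By
Lemma~\ref{lem:descent}, the one-kink polygon $\lammin+\chi/n$ is feasible
for large $n$.

Extend~\eqref{eq:B} linearly to $\chi$. The first term of $\chi$
contributes a continuous function of $\theta$ that is negative on $[0,1)$.
The second contributes $\zeta(1-t_*/2-\theta)$, which is negative near
$\theta=1$. So $\max B_\chi<0$ for small $\zeta$, and $R^{(3)}<\lammin$.

\paragraph{Splitting a mark.}
Let $q\ge3$, and let $\phi$ attain $R^{(q)}$. By
Lemma~\ref{lem:interior}, $\phi$ has a kink $s_0$, and the maximizers of
$B_\phi$ have a compact neighborhood $\Theta\subset(0,1)$. Choose $c>0$
with $\kappa_\theta(t)\ge8c$ for $\theta\in\Theta$ and all $t$.

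For small $\eta>0$, let $\chi_\eta:[0,1]\to[0,1]$ be continuous, equal to
one on $|t-s_0|\le\eta/2$, and zero on $|t-s_0|\ge\eta$. Put
$\chi=c\eta-\chi_\eta$. Since $\E[X+Y]$ is continuous and positive on
$\cC$, Lemma~\ref{lem:kink} shows that $\chi$ satisfies the hypothesis of
Lemma~\ref{lem:descent} for small $\eta$. The same holds for $\check\chi$
and $\check\phi$. Fix such an $\eta$, smaller than the distance from $s_0$
to any other kink.

Replace $\phi$ by its chord on $[s_0-1/n,s_0+\eta/2]$. This subtracts a
tent $d_n$ of some height $c_n\to0$ and of area at least $c_n\eta/4$. The
polygon
\[
 \phi_n=\phi-d_n+c\eta c_n
\]
has one more kink than $\phi$, and $\phi_n-\phi\ge c_n\chi$ for large $n$.
So $\phi_n$ is eventually feasible. On $\Theta$,
\[
 B_{\phi_n}\le B_\phi-8c\cdot c_n\eta/4+c\eta c_n=B_\phi-c\eta c_n .
\]
Outside $\Theta$, $B_\phi$ is uniformly below its maximum, and
$B_{\phi_n}\to B_\phi$ uniformly. Hence
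$R^{(q+1)}\le\cR(\phi_n)<R^{(q)}$ for large $n$.
\end{proof}

If $G>0$, Theorem~\ref{thm:strict} gives $R^{(q)}>\Rstar$ for every $q$,
so no polygon is optimal. If $G=0$, the constant $\Lambda$ is feasible and
optimal. Together with Theorems~\ref{thm:attain} and~\ref{thm:quantize},
and $R^{(2)}=\lammin$ from~\cite{Shv}, this proves
Theorem~\ref{thm:main}(a) and~(b).

\section{An explicit converse and its accuracy}\label{sec:envelope}

\begin{theorem}[Envelope converse]\label{thm:envelope}
Every feasible curve satisfies $\phi\ge\uphi$, so $\Rstar\ge L$. If $G>0$,
then $L>\lammin-t_*G$.
\end{theorem}

\begin{proof}
Consider an affine curve with endpoint values $a,b>0$. Its noise at
composition $\theta$ is the variable $D$ of the introduction, with
$t=yb/(xa+yb)$ and $1/\lambda=(1-t)/a+t/b$. As $\theta$ runs over $[0,1]$,
so does $t$. By Proposition~\ref{prop:known}(iv), the constraints
in~\eqref{eq:L} say exactly that this affine curve is feasible. Every
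supporting line of a feasible curve is feasible. Hence $\phi\ge\uphi$, and
$\cR(\phi)\ge\int\phi\ge L$.

The function $\uphi$ is an infimum of affine functions, so it is concave
and upper semicontinuous, hence continuous. It is symmetric, and
$\Lambda\le\uphi\le\lammin$. Cauchy--Schwarz and the constraint at $t_*$
give
\[
 \uphi(s)\ge\lammin\Bigl(\sqrt{(1-s)(1-t_*)}+\sqrt{st_*}\Bigr)^2
 =\lammin-O((s-t_*)^2).
\]
So $\uphi$ majorizes the trapezoid with value $\Lambda$ at $0$ and $1$ and
value $\lammin$ on $[t_*,1-t_*]$. The inequality is strict just to the left
of $t_*$. The trapezoid has area $\lammin-t_*G$.
\end{proof}

\begin{corollary}[Small targets]\label{cor:small}
For fixed $\eps>0$, as $\delta\downarrow0$,
\[
 \lammin-O_\eps\bigl(1/\log(1/\delta)\bigr)\le L\le\Rstar\le\lammin .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:known}(vi) with $\lambda=\lammin$ and $t=t_*$.
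This gives $t_*\lammin=O_\eps(1)$, so $t_*G=O_\eps(1/\log(1/\delta))$.
\end{proof}

\begin{theorem}[Second-order achievability]\label{thm:second}
For each $\delta_0>0$ there is $C$ such that $\Rstar\le L+CG^2$ for all
$\eps\ge0$ and $\delta\ge\delta_0$.
\end{theorem}

\begin{proof}
Constants in this proof depend only on $\delta_0$. Since $\Rstar-L\le G$,
we may assume that $G$ is positive and small. Write $\lambda=\lammin$. We
show that the symmetric curve $\phi=\uphi+KG^2$ is feasible for a suitable
constant $K$. Its risk is $L+KG^2$. Assume $KG\le1$, so that
$\psi=\phi-\lambda$ satisfies $|\psi|\le G$. The implied constants below do
not depend on $K$.

\paragraph{A uniform margin for RR.}
By Proposition~\ref{prop:known}(v), $(\lambda,h)$ lies in the compact
rectangle $[0,\lammin(0,\delta_0)]\times[1,1+\log(1/\delta_0)]$. At every
point of this rectangle, the constant curve $\lambda$ has no tie at any
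composition maximizing $\Psi_\theta(\lambda)$. This is
Lemma~\ref{lem:ties} for $\lambda>0$ and is immediate for $\lambda=0$. By
compactness there is $\gamma>0$ such that, for our constant curve,
\begin{equation}\label{eq:margin}
 \Psi_\theta(\lambda)\ge\delta-\gamma
 \quad\Longrightarrow\quad g_k\ge\gamma,\quad -g_{k+1}\ge\gamma .
\end{equation}
If $\Psi_\theta(\lambda)<\delta-\gamma$, then $\Psi_\theta(\phi)\le\delta$
by~\eqref{eq:monotone} once $hG\le\gamma$. By continuity it remains to
treat $0<\theta<1$ satisfying~\eqref{eq:margin}. Let $w\ge\gamma$ and
$\sigma$ be the values of $X+Y$ and $S$ for the constant curve.

\paragraph{Linearization.}
We claim that
\begin{equation}\label{eq:linear}
 \Psi_\theta(\phi)=\Psi_\theta(\lambda)-w\psi(\sigma)+O(G^2).
\end{equation}
By uniform approximation we may assume that the mark measure is finite.
Take a curve $\phi_t=\lambda+t\psi$, $0\le t\le1$, with endpoint values
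$a_t,b_t$. Replace each $V_i$ by its more likely value. This shows that the
conditional law $p$, after an integer shift, is within total variation
distance
\[
 \xi=x|a_t-\lambda|+y|b_t-\lambda|+\sum_i\min\{r_{s_i},1-r_{s_i}\}
\]
of the RR noise law. By~\eqref{eq:green}, the last sum has mean
$\phi_t(\theta)-xa_t-yb_t\le2G$. Thus $\E_t\xi\le3G$.

If $(1+h)\xi\le\gamma/2$, then~\eqref{eq:margin} shows that the cutoff $k$
is unchanged up to the shift. In that case $X+Y$ and $\log(S/(1-S))$ differ
from their RR values by $O(\xi)$. Concavity gives
$|s(1-s)\psi'(s)|\le2G$, so
\[
 |(X+Y)\psi(S)-w\psi(\sigma)|=O(G\xi).
\]
For larger $\xi$ this bound is trivial. Now~\eqref{eq:variation}
proves~\eqref{eq:linear}.

\paragraph{Comparison with a feasible line.}
The infimum defining $\uphi(\sigma)$ is attained by a feasible affine curve
$\ell$, which supports $\uphi$ at $\sigma$. Since
$\lambda-G\le\uphi\le\lambda$,
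\[
 |\ell(0)-\lambda|\le\frac{2G}{1-\sigma},\qquad
 |\ell(1)-\lambda|\le\frac{2G}{\sigma}.
\]
By~\eqref{eq:margin}, $\sigma\ge\gamma y/h$ and $1-\sigma\ge\gamma x/h$. So
the Poisson means $x\ell(0)$ and $y\ell(1)$ differ from those of RR by
$O(G)$. The payoff $F_k$ at the RR cutoff has bounded second derivatives in
these means. Taylor's formula and~\eqref{eq:dF} give
\[
 \delta\ge\Psi_\theta(\ell)\ge
 \Psi_\theta(\lambda)-w\bigl(\uphi(\sigma)-\lambda\bigr)-O(G^2).
\]
Together with~\eqref{eq:linear}, this yields
$\Psi_\theta(\phi)\le\delta-\gamma KG^2+O(G^2)$. Choose $K$ large, and then
$G$ small.
\end{proof}

Theorems~\ref{thm:envelope} and~\ref{thm:second} prove
Theorem~\ref{thm:main}(c).

\section{The exact optimizer for large targets}\label{sec:exact}

Now let $\eps=0$. The two directed profiles coincide, and $F_j=p_j$. We take
$\delta$ close to one, so that $\Lambda=\log(1/\delta)$ is small. All
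implied constants in this section are absolute.

\subsection{Switching compositions}

\begin{lemma}[Regularity of ties]\label{lem:switch}
Let $0<a,b\le1/2$, and fix marks $\mathbf s\in(0,1)^N$. The equation
$p_j=p_{j-1}$ has a solution $\theta\in(0,1)$ exactly when $-N<j\le0$. This
solution $\vartheta_j(\mathbf s)$ is unique and smooth, and
\[
 0\le\partial_i\vartheta_j\le8\quad\text{for all }i,\qquad
 \max_i\partial_i\vartheta_j\ge\frac1{4N^2}.
\]
\end{lemma}

\begin{proof}
Without marks, the identity $jp_j=xa\,p_{j-1}-yb\,p_{j+1}$ gives
$p_{\pm1}\le p_0/2$. By log-concavity, that law increases strictly up to
$0$ and decreases strictly afterwards. With $N$ marks, it follows that
$p_j>p_{j-1}$ for $j\le-N$ and $p_j<p_{j-1}$ for $j\ge1$. The mode is $0$
for $\theta$ near $0$ and $-N$ for $\theta$ near $1$. Since
$\partial_\theta\cL_j\le-1$, existence, uniqueness and smoothness follow.

At $\theta=\vartheta_j$, the influences of Lemma~\ref{lem:influence}
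satisfy
\[
 \alpha\le\E[A_0\mid Z=j]=xa,\qquad \beta\le\E[A_1\mid Z=j-1]=yb .
\]
So $\sum_i\gamma_i\ge1/2$ and
$1/(2xy)\le|\partial_\theta\cL_j|\le1/(xy)$.

Write $r=r_{s_i}$, and let $\tilde p$ be the law of $Z+V_i$. Then
$p_j=p_{j-1}\ge\max(r,1-r)\,\tilde p_j$. Also $\gamma_i$ is at most both
$\Prob(V_i=1\mid Z=j-1)=r\tilde p_j/p_j$ and
$\Prob(V_i=0\mid Z=j)=(1-r)\tilde p_j/p_j$. Hence
\[
 \gamma_i\le\min\Bigl\{\frac r{1-r},\frac{1-r}r\Bigr\}
 \le4r(1-r)=\frac{4xy\,s_i(1-s_i)}{m_{s_i}^2}.
\]
As $m_{s_i}\ge xy$, we get $\partial_{s_i}\cL_j\le4/(xy)$ for every $i$.

Some $i$ has $\gamma_i\ge1/(2N)$. For this $i$, the odds
$r/(1-r)=y(1-s_i)/(xs_i)$ lie in $[1/(2N),2N]$. It follows that
$s_i(1-s_i)\le2Nxy$, so $\partial_{s_i}\cL_j\ge1/(4N^2xy)$. Finally,
$\partial_i\vartheta_j=\partial_{s_i}\cL_j/|\partial_\theta\cL_j|$.
\end{proof}

\subsection{The equalizing curve}

Let $p_0^\circ(\theta)$, $w(\theta)$ and $\sigma(\theta)$ be the values of
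$p_0$, $X+Y$ and $S$ for the constant curve $\Lambda$. The Poisson series
give, with remainders in $C^2[0,1]$,
\begin{equation}\label{eq:series}
\begin{aligned}
 p_0^\circ&=\delta\bigl(1+\Lambda^2xy+O(\Lambda^4)\bigr),\\
 w&=\delta\bigl(1-2\Lambda xy+O(\Lambda^2)\bigr),\\
 \sigma&=\theta+\Lambda xy(y-x)+O(\Lambda^2).
\end{aligned}
\end{equation}
In particular $\sigma$ is a diffeomorphism of $[0,1]$. Let $\mathcal F$ be
the set of symmetric curves with $\phi(0)=\Lambda$ whose mark measure has a
density at most $3\Lambda^2$. It is closed in the uniform norm. Define
\begin{equation}\label{eq:T}
 (T\phi)(\sigma(\theta))=\phi(\sigma(\theta))
 +\frac{\Psi_\theta(\phi)-\delta}{w(\theta)} .
\end{equation}

\begin{proposition}[The equalizer]\label{prop:equalizer}
For small $\Lambda$, the map $T$ is a contraction of $\mathcal F$. Its
fixed point $\phi_*$ satisfies $\Psi_\theta(\phi_*)=\delta$ for all
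$\theta$, and
\[
 -\phi_*''=2\Lambda^2+O(\Lambda^3),\qquad
 \int\phi_*=\Lambda+\frac{\Lambda^2}6+\frac{\Lambda^3}{10}+O(\Lambda^4).
\]
\end{proposition}

\begin{proof}
For $\phi\in\mathcal F$ put $\bar m=\int m_s\,\mu(ds)$, which is affine in
$\theta$ and at most $3\Lambda^2$. Then
\[
 \Psi_\theta(\phi)=e^{-\bar m}\sum_{N\ge0}\frac{I_N}{N!},\qquad
 I_N=\int\max_j\Bigl(p_j\prod_{i=1}^Nm_{s_i}\Bigr)\,\mu^{\otimes N}(d\mathbf s).
\]
Here $I_0=p_0^\circ$, and~\eqref{eq:addone} gives
$I_1=\bar mp_0^\circ-w\cdot(\phi(\sigma)-\Lambda)$.

The quantity $p_j\prod_im_{s_i}$ is the coefficient of $z^j$ in
\[
 e^{x\Lambda(z-1)+y\Lambda(1/z-1)}\prod_i\bigl(xs_i+y(1-s_i)/z\bigr).
\]
For $N\ge1$, its first and second derivatives in $\theta$ are $O(N)$ and
$O(N^2)$. So the second derivative of the maximum over $j$ is a function of
size $O(N^2)$, plus atoms of size $O(N)$ at the $N$ points
$\vartheta_j(\mathbf s)$.

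The image of Lebesgue measure on $(0,1)^N$ under $\vartheta_j$ has density
at most $4N^3$. To see this, partition the cube according to an index $i$
with $\partial_i\vartheta_j\ge1/(4N^2)$. On each part, change variables in
$s_i$, in which $\vartheta_j$ is monotone. It follows that $I_N$ has norm
$O(N^5(3\Lambda^2)^N)$ in $W^{2,\infty}[0,1]$. Summing the series gives
\[
 \Psi_\theta(\phi)=p_0^\circ-w\cdot(\phi(\sigma)-\Lambda)+O(\Lambda^4)
 \qquad\text{in }W^{2,\infty}.
\]
By~\eqref{eq:series}, in the same norm,
\begin{equation}\label{eq:Texp}
 (T\phi)(\sigma(\theta))=\Lambda+\Lambda^2xy(1+2\Lambda xy)+O(\Lambda^4).
\end{equation}
Thus $-(T\phi)''=2\Lambda^2+O(\Lambda^3)$. Also $T\phi$ is symmetric, and
$(T\phi)(0)=\Lambda$ because $\Psi_0(\phi)=\delta$. So $T$ maps
$\mathcal F$ into itself.

For curves in $\mathcal F$, the set $M$ is empty with probability at least
$1-3\Lambda^2$. Hence~\eqref{eq:variation} gives
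$\|T\phi_1-T\phi_0\|_\infty=O(\Lambda^2)\|\phi_1-\phi_0\|_\infty$. The fixed
point has constant profile $\delta$ by~\eqref{eq:T}. Finally,
$\sigma'=1+\Lambda(6xy-1)+O(\Lambda^2)$, so~\eqref{eq:Texp} gives
\[
 \int\phi_*-\Lambda
 =\Lambda^2\int_0^1xy\bigl(1+\Lambda(8xy-1)\bigr)\,d\theta+O(\Lambda^4)
 =\frac{\Lambda^2}6+\frac{\Lambda^3}{10}+O(\Lambda^4).\qedhere
\]
\end{proof}

\subsection{Optimality and stability}

\begin{proposition}[Stability]\label{prop:stable}
For small $\Lambda$, every feasible curve satisfies
$\int\phi\ge\int\phi_*+\frac12\|\phi-\phi_*\|_1$.
\end{proposition}

\begin{proof}
Put $d=\phi-\phi_*$. It suffices to show that its negative part satisfies
$\|d_-\|_1\le\|d\|_1/4$. Since $\phi\ge\Lambda$, we have
$\|d_-\|_1\le\int(\phi_*-\Lambda)\le\Lambda^2/4$. If
$\max\phi>\Lambda+2\Lambda^2$, concavity gives
$\int(\phi-\Lambda)\ge\Lambda^2$. Then $\int d\ge3\|d_-\|_1$, which is
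enough. So assume $\phi\le\Lambda+2\Lambda^2$.

\paragraph{Reduction to bounded slopes.}
On the initial interval $[0,t_1]$ where $\phi'>3\Lambda^2$, replace $\phi$
by its supporting line of slope $3\Lambda^2$. Do the same, with slope
$-3\Lambda^2$, at the right end. The resulting curve $\tilde\phi$ is
feasible, is at most $\Lambda+2\Lambda^2$, and has mark mass at most
$6\Lambda^2$. Put $e=\tilde\phi-\phi_*$.

On $[0,t_1]$ we have
$\phi(t)-\Lambda\ge3\Lambda^2t\ge2(\phi_*(t)-\Lambda)$. So
$d\ge(\phi-\Lambda)/2\ge0$ there, and
\[
 \int_0^{t_1}d\ge\frac{t_1(\phi(t_1)-\Lambda)}4\ge\frac14\int_0^{t_1}e .
\]
The right end is analogous. Hence $e_-=d_-$ and $\|e\|_1\le4\|d\|_1$. It
now suffices to prove $\|e_-\|_1=O(\Lambda^2)\|e\|_1$.

The measure $e''$ has total variation at most $9\Lambda^2$, and
$\|e\|_1\le2\Lambda^2$. Divide $[0,1]$ into intervals of equal length $l$,
and compare $e'$ on each of them with a difference quotient. This gives the
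standard bound $\|e'\|_1=O(\|e\|_1/l+l\Lambda^2)$. Optimizing $l$ and using
$\|e\|_\infty\le\|e\|_1+\|e'\|_1$, we obtain
\begin{equation}\label{eq:interp}
 \|e\|_\infty\|e'\|_1=O(\Lambda^2)\|e\|_1 .
\end{equation}

\paragraph{The first variation from $\phi_*$.}
Since $\Psi_\theta(\tilde\phi)\le\delta=\Psi_\theta(\phi_*)$,
formula~\eqref{eq:variation} along $\phi_*+te$ gives
\begin{equation}\label{eq:vi}
 \int_0^1\E_t\bigl[(X+Y)e(S)\bigr]\,dt\ge0\qquad\text{for every }\theta .
\end{equation}
Let $\sigma_t(\theta)$ be the value of $S$ when $M$ is empty, so that
$\sigma_0=\sigma$. We have $\partial_\theta\sigma_t\ge1/2$ and
$\partial_t\sigma_t=O(\|e\|_\infty)$. By~\eqref{eq:interp},
\[
 \int_0^1|e(\sigma_t)-e(\sigma)|\,d\theta
 =O(\|e\|_\infty\|e'\|_1)=O(\Lambda^2)\|e\|_1 .
\]
The contribution of empty $M$ to~\eqref{eq:vi} is therefore
$c(\theta)e(\sigma(\theta))$ with $c\ge1/2$, plus an error of $L^1$ norm
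$O(\Lambda^2)\|e\|_1$.

Now fix $t$ and marks $\mathbf s$ with $N\ge1$. By Lemma~\ref{lem:switch},
$0<S<1$ except at finitely many $\theta$. The equation $S=s$ says that
$sX=(1-s)Y$. Equivalently, $p_k=p_{k-1}$ after a mark is added at $s$. So
$\theta=\vartheta_j(\mathbf s,s)$ for one of $N+1$ indices $j$. Changing
variables and using $X+Y\le1$,
\[
 \int_0^1(X+Y)|e(S)|\,d\theta\le8(N+1)\|e\|_1 .
\]
Let $\mu_t$ be the mark measure of $\phi_*+te$. On $N$-point configurations,
the law of $M$ is at most $\mu_t^{\otimes N}/N!$ for every $\theta$, and
$\mu_t$ has mass at most $6\Lambda^2$. Summing over $N\ge1$, the
contribution of nonempty $M$ has $L^1$ norm $O(\Lambda^2)\|e\|_1$.

Thus~\eqref{eq:vi} bounds $e_-(\sigma(\theta))$ by a function of $L^1$ norm
$O(\Lambda^2)\|e\|_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The curve $\phi_*$ is feasible and symmetric, so $\cR(\phi_*)=\int\phi_*$.
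By Proposition~\ref{prop:stable}, every feasible curve satisfies
\[
 \cR(\phi)\ge\cR(\phi_*)+\tfrac12\|\phi-\phi_*\|_1 .
\]
Hence $\phi_*$ is the unique optimizer, and
Proposition~\ref{prop:equalizer} describes it.

Suppose that $\phi$ is affine on an interval of length $l$. There
$d=\phi-\phi_*$ has $d''\ge\Lambda^2$, so
\[
 d(t)-2d(t+l/3)+d(t+2l/3)\ge\Lambda^2l^2/9 .
\]
Integrating over the first third of the interval shows that the integral of
$|d|$ over the whole interval is at least $\Lambda^2l^3/54$. A polygon with
at most $q-1$ pieces has $\sum l^3\ge(q-1)^{-2}$. This proves the lower
bound on $R^{(q)}-\Rstar$. The upper bound follows from
Theorem~\ref{thm:quantize}, since $\Rstar-\Lambda\le\Lambda^2/4$.
\end{proof}

\section{Discussion}

When RR is suboptimal, no fixed message length is optimal. Nevertheless,
$\frac12\log_2(1+G/\zeta)+O(1)$ bits per message bring the limiting risk
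within $\zeta$ of $\Rstar$. In the range of Theorem~\ref{thm:exact}, this
many bits are also necessary, up to an additive constant.

Theorem~\ref{thm:quantize} also gives a convergent family of lower bounds.
With $c_q=\pi^2/(q-1)^2$,
\[
 \frac{R^{(q)}+c_q\Lambda}{1+c_q}\le\Rstar\le R^{(q)},
\]
and $R^{(q)}$ is a minimum over $2q-2$ real parameters. A global solution
of that finite problem therefore bounds the unrestricted value from both
sides.

We do not obtain a closed form for $\Rstar$ at all parameters. Uniqueness
of the optimizer and the matching lower bound of order $q^{-2}$ are proved
only for $\eps=0$ and $\delta\ge\delta_1$. Elsewhere in the region $G>0$ we
prove that the excess risk is positive and $O(q^{-2})$, but we do not
determine its order. The threshold $\delta_1$ and the constant in
Theorem~\ref{thm:second} have not been computed.

\end{document}
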